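\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.5in,top=1.2in,right=1.5in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Splitting submanifolds and the Bruhat decomposition]{Splitting submanifolds in rational homogeneous spaces and the Bruhat decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact submanifold with splitting tangent sequence in a rational homogeneous space $M=G/P$. We give a short proof that $S$ is rational homogeneous. This was shown by Ding when $M$ has Picard number one and depth at most two, and by Floris and H\"oring in general. Our proof covers every $G/P$. It replaces the root system computations and the contact and symplectic geometry of these works by one classical fact, that $P$ has finitely many orbits on $M$. We also shorten Ding's proof that $S$ is Hermitian symmetric when $M$ is.
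\end{abstract}

\maketitle

\section{Introduction}

A complex submanifold $S$ of a complex manifold $M$ is called a \textbf{splitting submanifold} if the sequence
\[0\longrightarrow T(S)\longrightarrow T(M)|_S\longrightarrow N_{S|M}\longrightarrow 0\]
splits holomorphically, that is, if there is a holomorphic bundle map
\[\pi:T(M)|_S\longrightarrow T(S)\quad\text{with}\quad \pi|_{T(S)}=\mathrm{id}.\]
A holomorphic vector field $\xi$ on $M$ then gives a holomorphic vector field $\pi(\xi):=\pi\circ\xi|_S$ on $S$. All manifolds in this note are connected.

The first result on this notion is due to Van de Ven \cite{VdV}: a compact splitting submanifold of $\mathbb{P}^n$ is a linear subspace. Jahnke \cite{Jah} observed that a compact splitting submanifold of any rational homogeneous space is homogeneous. By a theorem of Borel and Remmert it is therefore the product of an abelian variety and a rational homogeneous space. She asked whether the abelian factor is always trivial, and proved that it is for hyperquadrics and Grassmannians. Her question was settled in two steps.

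\begin{theorem}[{Ding, \cite[Theorem 2.1]{Din}}]\label{thm:Ding}
Let $M=G/P$, with $G$ simple and $P$ maximal parabolic, and assume that the associated gradation of the Lie algebra of $G$ has depth at most $2$. Then every compact splitting submanifold of $M$ is rational homogeneous.
\end{theorem}

\begin{theorem}[{Floris--H\"oring, \cite[Theorem 1.2]{FH}}]\label{thm:FH}
The same conclusion holds for every rational homogeneous space $M$.
\end{theorem}

Ding applies $\pi$ to the vector fields that vanish at a point $o\in S$ and examines their derivatives at $o$. This leads to an equation in the Lie algebra, which is solved by finding normal forms for tangent vectors and inspecting the root systems type by type. Floris and H\"oring lift the abelian factor to the contact manifold $\mathbb{P}(T_M)$. Since $T_M$ is big, this manifold has a birational contraction, and the lift lies in a fibre. They pass to the associated symplectic resolution and use a lemma of Kaledin to show that the fibres are tangent to the contact distribution, whereas the lift is not.

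We use the same vector fields as Ding, but we evaluate them at a \emph{general} point of $S$ instead of differentiating them at $o$. By the Bruhat decomposition their values there span the tangent space of $S$. On the other hand, a holomorphic $1$-form on $S$ is constant on each of these fields, and the constant is zero because the field vanishes at $o$. So $S$ has no nonzero holomorphic $1$-form, and hence no abelian factor. Remark \ref{rem:Steinberg} relates this argument to \cite{FH} and to a known property of the Steinberg variety.

\section{Statement of main results}

We prove the following statement, which is Theorem \ref{thm:FH} and contains Theorem \ref{thm:Ding}.

\begin{theorem}\label{thm:main}
Let $M=G/P$ be a rational homogeneous space, of any Picard number and any depth. Then every compact splitting submanifold $S\subset M$ is rational homogeneous.
\end{theorem}

We also prove the second main result of \cite{Din}, stated there as Theorem 2.3 for irreducible $M$.

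\begin{theorem}\label{thm:sym}
Let $M$ be a Hermitian symmetric space of compact type. Then every compact splitting submanifold $S\subset M$ is biholomorphic to a Hermitian symmetric space of compact type.
\end{theorem}

Both statements are known, and our contribution lies in the proofs. These use no result of \cite{Jah}, \cite{Din} or \cite{FH}, only the classical facts recalled in the next section.

\section{Preliminaries}

\subsection{Rational homogeneous spaces}\label{sec:RHS}

A rational homogeneous space is a quotient $M=G/P$ of a connected complex semisimple group by a parabolic subgroup. We allow $M$ to be a point. The stabilizer of any point $o\in M$ may be taken as $P$. Let $\mathfrak{p}\subset\mathfrak{g}$ be the Lie algebras of $P\subset G$. Each $\xi\in\mathfrak{g}$ defines the holomorphic vector field
\[\xi(x)=\frac{d}{dt}\Big|_{t=0}\exp(-t\xi)\cdot x\]
on $M$, the sign being chosen so that brackets are preserved. It vanishes at $o$ if and only if $\xi\in\mathfrak{p}$. As for any algebraic group action, a $P$-orbit $O\subset M$ is a smooth locally closed subvariety \cite[1.8]{Bor}, and
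\begin{equation}\label{eq:orbit}
T_x(O)=\{\xi(x):\xi\in\mathfrak{p}\}\qquad\text{for all }x\in O.
\end{equation}

Theorem \ref{thm:main} will follow from two classical theorems. The second is also the starting point of the earlier proofs.

\begin{theorem}[{Bruhat decomposition, \cite[14.12]{Bor}}]\label{thm:Bruhat}
A Borel subgroup of $G$ has finitely many orbits on $G/P$. In particular, so does $P$.
\end{theorem}

\begin{theorem}[{Borel--Remmert, \cite[Satz I]{BR}}]\label{thm:BR}
A compact K\"ahler manifold whose group of biholomorphisms is transitive is biholomorphic to $A\times N$, where $A$ is a compact complex torus and $N$ is a rational homogeneous space.
\end{theorem}

\subsection{Hermitian symmetric spaces}\label{sec:HSS}

The following standard facts are needed only for Theorem \ref{thm:sym}. See \cite[Chapter 3]{Akh} for (a), and \cite{Wol}, \cite{RRS} for (b) and (c).

\begin{enumerate}
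\item[(a)] If $S$ is rational homogeneous, then $G'=\mathrm{Aut}^0(S)$ is semisimple and the stabilizer $P'$ of a point is parabolic. The Lie algebra $\mathfrak{g}'$ of $G'$ consists of all holomorphic vector fields on $S$. The nilradical $\mathfrak{u}'$ of $\mathfrak{p}'=\mathrm{Lie}(P')$ is the orthogonal of $\mathfrak{p}'$ for the Killing form of $\mathfrak{g}'$.
\item[(b)] If $\mathfrak{u}'$ is abelian, then $G'/P'$ is a Hermitian symmetric space of compact type.
\item[(c)] If $M$ is Hermitian symmetric of compact type and $o\in M$, then the Euler field $E=\sum z_i\frac{\partial}{\partial z_i}$ of the Harish-Chandra coordinates centred at $o$ extends holomorphically to $M$.
\end{enumerate}

\section{Rational homogeneity of the submanifolds}

\begin{proposition}\label{prop:forms}
Let $S$ be a compact splitting submanifold of a rational homogeneous space $M$. Then every holomorphic $1$-form $\omega$ on $S$ is zero.
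\end{proposition}

\begin{proof}
Choose $o\in S$ and write $M=G/P$ with $P$ the stabilizer of $o$. For $\xi\in\mathfrak{p}$, the function $\omega(\pi(\xi))$ is holomorphic on the compact manifold $S$ and vanishes at $o$. Hence
\begin{equation}\label{eq:zero}
\omega(\pi(\xi))\equiv 0\qquad\text{for all }\xi\in\mathfrak{p}.
\end{equation}

By Chow's theorem $S$ is an irreducible algebraic variety, and by Theorem \ref{thm:Bruhat} it is covered by finitely many $P$-orbits. So for one orbit $O$ the locally closed set $U=S\cap O$ is Zariski dense, and therefore open, in $S$. Let $x\in U$ and $v\in T_x(S)$. Then $v\in T_x(U)\subset T_x(O)$, so by \eqref{eq:orbit} we have $v=\xi(x)$ for some $\xi\in\mathfrak{p}$. Since $\pi(v)=v$, equation \eqref{eq:zero} gives
\[\omega(v)=\omega(\pi(\xi))(x)=0.\]
Thus $\omega$ vanishes on $U$, and hence on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
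The fields $\xi\in\mathfrak{g}$ span $T(M)$ at every point and $\pi$ is surjective, so the fields $\pi(\xi)$ span $T(S)$ at every point. They are complete because $S$ is compact. Hence every orbit of $\mathrm{Aut}(S)$ is open, and there is only one orbit. Since $S$ is projective, Theorem \ref{thm:BR} gives $S\cong A\times N$. If the torus $A$ had positive dimension, a nonzero holomorphic $1$-form on $A$ would pull back to a nonzero one on $S$, contrary to Proposition \ref{prop:forms}. So $S\cong N$ is rational homogeneous.
\end{proof}

\begin{remark}\label{rem:Steinberg}
The following comparison with earlier work is not needed for the proof. The covector field $\omega\circ\pi$ lifts $S$ into a fibre of the moment map $T^*(M)\to\mathfrak{g}^*$, and the tautological $1$-form of $T^*(M)$ pulls back to $\omega$. Up to projectivization this is the lift of Floris and H\"oring, whose key step \cite[Lemma 3.2]{FH} amounts to the vanishing of the tautological form along such fibres. Our use of the Bruhat decomposition is an elementary form of the classical description of the Steinberg variety $T^*(M)\times_{\mathfrak{g}^*}T^*(M)$ as a finite union of conormal bundles; see \cite[Section 3.3]{CG} for full flag varieties. In that setting Kj{\ae}rsgaard \cite{Kja} uses this description to show that the two pullbacks of the tautological form to the Steinberg variety agree.
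\end{remark}

\section{Hermitian symmetry of the submanifolds}

The idea of projecting the Euler field to $S$ is due to Ding \cite[Section 5]{Din}. We then conclude by the Jacobi identity, without decomposing $S$ into irreducible factors or identifying the vector fields that vanish to second order.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Fix $o\in S$. By Theorem \ref{thm:main} we can write $S=G'/P'$ as in (a) of Section \ref{sec:HSS}, with $P'$ the stabilizer of $o$. Let $E$ be the Euler field of $M$ at $o$, given by (c), and put $\eta=\pi(E)$. Since $\eta(o)=0$, we have $\eta\in\mathfrak{p}'$.

A section $s$ of a vector bundle with $s(o)=0$ has a derivative $D_os$ which does not depend on the local trivialization, and which is compatible with restrictions and with bundle maps. As $D_oE=\mathrm{id}$, we get
\[D_o\eta=\pi_o\circ D_oE|_{T_o(S)}=\mathrm{id}_{T_o(S)}.\]
For every $\zeta\in\mathfrak{g}'$ it follows that $[\eta,\zeta](o)=-D_o\eta(\zeta(o))=-\zeta(o)$, that is, $[\eta,\zeta]+\zeta\in\mathfrak{p}'$.

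Let $B$ be the Killing form of $\mathfrak{g}'$ and let $a\in\mathfrak{u}'=(\mathfrak{p}')^{\perp}$. Then
\[B([\eta,a],\zeta)=-B(a,[\eta,\zeta])=B(a,\zeta)\qquad\text{for all }\zeta\in\mathfrak{g}',\]
and so $[\eta,a]=a$. For $a,b\in\mathfrak{u}'$ we apply this to $a$, $b$ and $[a,b]$, and obtain
\[[a,b]=[\eta,[a,b]]=[[\eta,a],b]+[a,[\eta,b]]=2[a,b].\]
Hence $\mathfrak{u}'$ is abelian, and $S$ is Hermitian symmetric of compact type by (b).
\end{proof}

\end{document}
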